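# A short proof of the sharp reverse Hardy–Littlewood–Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the sharp reverse Hardy–Littlewood–Sobolev (HLS) inequality of Beckner and Dou–Zhu, for all dimensions and exponents and with all cases of equality. On the sphere we replace the kernel $|\xi-\eta|^s$ by $(|\xi-\eta|+\varepsilon)^s$. Optimizers then exist by the Arzelà–Ascoli theorem, and a reflection argument together with one derivative shows that they are constant. The same argument proves Lieb's sharp HLS inequality. It therefore also gives a self-contained proof of Beckner's sharp multilinear trace inequality.

## 1. Introduction

### The theorem

Fix
$$n\ge1,\qquad s>-n,\quad s\neq0,\qquad p=\frac{2n}{2n+s}.$$
Thus $0<p<1$ if $s>0$, and $1<p<2$ if $s<0$. The unit sphere $S^n\subset\mathbb R^{n+1}$ carries normalized surface measure. Put
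$$B_{n,s}=2^s\,\frac{\Gamma(n)\,\Gamma(\frac{n+s}2)}{\Gamma(\frac n2)\,\Gamma(n+\frac s2)},\qquad
A_{n,s}=\pi^{-s/2}\,\frac{\Gamma(\frac{n+s}2)}{\Gamma(n+\frac s2)}\left[\frac{\Gamma(n)}{\Gamma(\frac n2)}\right]^{1+s/n}.$$

**Theorem A.** *Let $F,G\in L^p(S^n)$ and $f,g\in L^p(\mathbb R^n)$ be nonnegative and nonzero. If $s>0$, then*
$$\iint F(\xi)\,|\xi-\eta|^s\,G(\eta)\,d\xi\,d\eta\ \ge\ B_{n,s}\|F\|_p\|G\|_p,\tag{1}$$
$$\iint f(x)\,|x-y|^s\,g(y)\,dx\,dy\ \ge\ A_{n,s}\|f\|_p\|g\|_p.\tag{2}$$
*If $-n<s<0$, both inequalities hold with $\le$ in place of $\ge$. In either case:*

- *Equality holds in (1) exactly when $F$ and $G$ are both multiples of $|\xi-a|^{-2n/p}$, for one $a\in\mathbb R^{n+1}$ with $|a|<1$.*
- *Equality holds in (2) exactly when $f$ and $g$ are both multiples of $(t^2+|x-x_0|^2)^{-n/p}$, for one $t>0$ and one $x_0\in\mathbb R^n$.*

Beckner's paper [2] contains many theorems and does not single one out. We take as its main theorem the case $s>0$ of Theorem A. This is Theorem 16 of the arXiv version, cited in [5] as Theorem 18 of the journal version. The factor $\pi^{\lambda/2}$ printed in the arXiv version, where $\lambda=s$, should read $\pi^{-\lambda/2}$, as in [5, 7].

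The case $s<0$ is Lieb's theorem [15]. Beckner quotes it to obtain his multilinear trace inequalities, and we prove those on spheres and planes in Section 3. For completeness, the Appendix proves the two opening theorems of [2].

### Previous proofs

The sharp reverse inequality was proved independently by Dou–Zhu and by Beckner, and later by Ngô–Nguyen.

- Dou and Zhu [7] first prove a non-sharp inequality, using an interpolation theorem for negative exponents. They obtain an optimizer by symmetrization and a compactness analysis, and identify it by the method of moving spheres.
- Beckner [2] symmetrizes on $\mathbb R^n$ and then on $\mathbb R_+$. He obtains an optimizer from the reverse Young inequality, Helly's theorem and tail estimates, and identifies it by a third symmetrization on $S^n$.
- Ngô and Nguyen [16] shorten the proof of the non-sharp inequality. They then use the reversed Riesz rearrangement inequality, rescaling, Helly's theorem and moving spheres.

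Subcritical approximations are developed in [6, 17]. The papers [5, 11] treat non-conformal variants, and refer to the three proofs above for the conformal constant.

For $s<0$, the proofs of Lieb [15] and Carlen–Loss [4] rest on the Riesz rearrangement inequality and its strict form. The proofs in [3, 9] cover only some exponents. Frank and Lieb [10] cover all exponents without rearrangement. They quote the existence of an optimizer, and then use a second variation and the Funk–Hecke eigenvalues of the kernel.

### What is new

Theorem A is known. To my knowledge the proof below is new. It removes the two hard steps of the earlier proofs.

1. **Existence.** There is no loss of compactness to overcome, because we optimize only for a continuous positive kernel on a compact space. No preliminary non-sharp inequality is needed.
2. **Identification.** We use no symmetric decreasing rearrangement, moving spheres, regularity theory or spherical harmonics. One derivative produces a nonnegative continuous function with integral zero, and this forces the optimizers to be constant.

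Both signs of $s$ are treated at once. Beyond basic integration theory, the inputs are Hölder's inequality, the Arzelà–Ascoli theorem and the distance formula for an inversion.

Several ingredients are classical, and each is proved here in the form needed. Exchanging values across a hyperplane is the two-point rearrangement of Baernstein–Taylor [1], also used in [2]. Identity (6) below is of Kazdan–Warner type [14]. The centering used for the equality cases is due to Hersch [13]; it is used in [10], and we construct it as a conformal barycenter [8]. Breaking conformal invariance to regain compactness is the idea behind subcritical methods, and Hang–Wang [12] combine it with a balancing identity. Those methods perturb the exponent, whereas we perturb the kernel.

## 2. Proof of Theorem A

For $\varepsilon\ge0$ and nonnegative nonzero $F,G\in L^p(S^n)$, set
$$E_\varepsilon(F,G)=\iint F(\xi)\,(|\xi-\eta|+\varepsilon)^s\,G(\eta)\,d\xi\,d\eta,\qquad
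Q_\varepsilon(F,G)=\frac{E_\varepsilon(F,G)}{\|F\|_p\|G\|_p}\in(0,\infty].$$
The word *better* means smaller if $s>0$ and larger if $s<0$. A pair $(F,G)$ is *$\varepsilon$-optimal* if $Q_\varepsilon(F,G)$ is finite and no pair gives a better value.

### Step 1. Existence for $\varepsilon>0$

**Lemma 1.** *For $\varepsilon>0$ there is an $\varepsilon$-optimal pair of positive continuous functions.*

*Proof.* The kernel is continuous and lies between two positive constants. Let $K$ be the associated integral operator. Take an optimizing sequence $(F_j,G_j)$ with $Q_\varepsilon(F_j,G_j)$ finite. Then $G_j$ is integrable, and we normalize $\int G_j=1$. The functions $KG_j$ are equicontinuous and lie between the same two constants. Passing to a subsequence, we may assume that they converge uniformly.

For continuous $u>0$, the best value of $\int Fu\,/\,\|F\|_p$ is attained at $F=u^{1/(p-1)}$. This is Hölder's inequality, in its reverse form when $p<1$. So the sequence remains optimizing if we first replace $F_j$ by $(KG_j)^{1/(p-1)}$, and then replace $G_j$ by $(KF_j)^{1/(p-1)}$. The new $F_j$, and hence the new $G_j$, converge uniformly to positive continuous functions. The limit pair is $\varepsilon$-optimal. ∎

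### Step 2. Reflections

**Lemma 2.** *Let $\varepsilon\ge0$, let $(F,G)$ be $\varepsilon$-optimal, and put*
$$b=\int (F^p+G^p)(\xi)\,\xi\,d\xi\in\mathbb R^{n+1}.$$
*Let $e$ be a unit vector with $b\cdot e\ge0$, and let $\sigma$ be the reflection in $e^\perp$. Then $F\ge F\circ\sigma$ and $G\ge G\circ\sigma$ almost everywhere on $H=\{\xi\in S^n:\xi\cdot e>0\}$.*

*Proof.* On $H$ put
$$U=F+F\circ\sigma,\quad u=F-F\circ\sigma,\qquad V=G+G\circ\sigma,\quad v=G-G\circ\sigma.$$
For distinct $\xi,\eta\in H$ put $k=(|\xi-\eta|+\varepsilon)^s$ and $k'=(|\xi-\sigma\eta|+\varepsilon)^s$. Since $|\xi-\sigma\eta|>|\xi-\eta|$, the difference $k'-k$ is nonzero and has the sign of $s$. Splitting the sphere into $H$ and $\sigma H$ gives
$$E_\varepsilon(F,G)=\frac12\int_H\!\int_H\Big[(k'+k)\,U(\xi)V(\eta)-(k'-k)\,u(\xi)v(\eta)\Big]\,d\xi\,d\eta.\tag{3}$$

Exchange the values of $F$ at $\xi$ and $\sigma\xi$ wherever $u(\xi)<0$, and those of $G$ wherever $v(\xi)<0$. This preserves $U$, $V$ and the norms, and replaces $u,v$ by $|u|,|v|$. By (3), the new pair is strictly better unless
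$$u(\xi)v(\eta)\ge0\quad\text{for almost all }(\xi,\eta)\in H\times H.$$
So this inequality holds.

Suppose $v=0$ a.e. By (3), replacing $F$ by $\frac12(F+F\circ\sigma)$ does not change $E_\varepsilon$. Unless $u=0$ a.e., it strictly increases $\|F\|_p$ when $p<1$ and strictly decreases it when $p>1$, by strict concavity or convexity of $t^p$. That would give a better pair. Hence $v=0$ implies $u=0$, and likewise $u=0$ implies $v=0$. In this case we are done.

Otherwise neither $u$ nor $v$ vanishes a.e., so both are $\ge0$ or both are $\le0$. The second alternative would give
$$b\cdot e=\int_H\big(F^p-F^p\circ\sigma+G^p-G^p\circ\sigma\big)\,(\xi\cdot e)\,d\xi<0,$$
contrary to the hypothesis. ∎

### Step 3. Conformal maps

For $|a|<1$ and $\xi,\eta\in S^n$ put
$$w_a(\xi)=\frac{1-|a|^2}{|\xi-a|^2},\qquad \varphi_a(\xi)=a-w_a(\xi)(\xi-a),\qquad W_a=\sqrt{w_a(\xi)w_a(\eta)}.$$
The point $\varphi_a(\xi)$ is the other endpoint of the chord from $\xi$ through $a$. So $\varphi_a$ is an involution of $S^n$, and $w_a\circ\varphi_a=1/w_a$. The map $\varphi_a$ is an inversion centered at $a$ followed by the point reflection in $a$. Hence
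$$|\varphi_a(\xi)-\varphi_a(\eta)|=W_a\,|\xi-\eta|,$$
and the Jacobian of $\varphi_a$ on $S^n$ is $w_a^n$.

Define $F_a=w_a^{n/p}\,(F\circ\varphi_a)$, so that $(F_a)_a=F$. Changing variables and using $n/p=n+s/2$, we get
$$\|F_a\|_p=\|F\|_p,\qquad E_\varepsilon(F_a,G_a)=\iint F(\xi)\Big(|\xi-\eta|+\frac{\varepsilon}{W_a}\Big)^{s}G(\eta)\,d\xi\,d\eta.\tag{4}$$

### Step 4. The sharp inequality

Fix $\varepsilon>0$, let $(F,G)$ be the pair from Lemma 1, and let $b$ be as in Lemma 2. We show that $F$ and $G$ are constant.

Two distinct points $\xi,\zeta\in S^n$ are exchanged by the reflection with $e=(\xi-\zeta)/|\xi-\zeta|$, and $\xi\cdot e>0$. So Lemma 2 and continuity give
$$b\cdot\xi\ge b\cdot\zeta\quad\Longrightarrow\quad F(\xi)\ge F(\zeta)\ \text{ and }\ G(\xi)\ge G(\zeta).\tag{5}$$
If $b=0$, this already shows that $F$ and $G$ are constant. Suppose $b\ne0$.

At $a=0$ we have $W_a=1$ and $\nabla_aW_a=\xi+\eta$. By (4) and optimality, the smooth function $a\mapsto E_\varepsilon(F_a,G_a)$ has an extremum at $a=0$. Its gradient vanishes there. Dividing by $-s\varepsilon$, we obtain
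$$\iint F(\xi)G(\eta)\,(|\xi-\eta|+\varepsilon)^{s-1}\,(\xi+\eta)\,d\xi\,d\eta=0.\tag{6}$$
Take the scalar product with $b$, and add the same identity after the substitution $(\xi,\eta)\mapsto(-\eta,-\xi)$:
$$\iint\big[F(\xi)G(\eta)-F(-\eta)G(-\xi)\big]\ b\cdot(\xi+\eta)\ (|\xi-\eta|+\varepsilon)^{s-1}\,d\xi\,d\eta=0.$$

If $b\cdot(\xi+\eta)\ge0$, then (5) gives $F(\xi)\ge F(-\eta)$ and $G(\eta)\ge G(-\xi)$. If $b\cdot(\xi+\eta)\le0$, both inequalities are reversed. The integrand is therefore nonnegative. Being continuous, it vanishes everywhere. At $\xi=\eta=b/|b|$ this says, by (5), that
$$\max F\cdot\max G=\min F\cdot\min G.$$
Since $F$ and $G$ are positive, both are constant.

Thus $(1,1)$ is $\varepsilon$-optimal. That is, for all nonnegative $F,G\in L^p$,
$$E_\varepsilon(F,G)\ge E_\varepsilon(1,1)\,\|F\|_p\|G\|_p\qquad\text{if }s>0,$$
and the opposite inequality holds if $s<0$.

Now let $\varepsilon\downarrow0$. If $s<0$, use monotone convergence on both sides. If $s>0$, the kernels converge uniformly, so we may pass to the limit for $\min(F,N)$ and $\min(G,N)$; then let $N\to\infty$ by monotone convergence. This proves (1), and its counterpart for $s<0$, with the constant $E_0(1,1)$. The constant is sharp, since $F=G=1$ gives equality.

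### Step 5. The cases of equality

Suppose $(F,G)$ gives equality, so that it is $0$-optimal. Scale the pair so that $\rho=F^p+G^p$ has integral $1$, and consider the smooth function
$$\Phi(a)=\int\rho\,\log w_a\,d\xi,\qquad |a|<1.$$
Choose $\delta\in(0,1)$ so that every ball of radius $\delta$ has $\rho$-mass at most $\frac14$. Use $|\xi-a|\ge1-|a|$ on the ball of radius $\delta$ about $a$, and $|\xi-a|\ge\delta$ off it. This gives
$$\Phi(a)\le\log(1-|a|^2)-\tfrac12\log(1-|a|)-2\log\delta\ \longrightarrow\ -\infty\qquad(|a|\to1).$$
So $\Phi$ attains its maximum at some $a$. Since $\nabla_a\log w_a=-2\varphi_a/(1-|a|^2)$, at that point
$$0=\int\rho\,\varphi_a\,d\xi=\int(F_a^p+G_a^p)(\xi)\,\xi\,d\xi.$$

By (4), the pair $(F_a,G_a)$ is $0$-optimal, and we have just shown that its vector $b$ is zero. Lemma 2, applied to $e$ and to $-e$, shows that $F_a$ and $G_a$ are invariant a.e. under every reflection. Reflections generate $O(n+1)$, so averaging over this group shows that $F_a$ and $G_a$ are constant a.e. Hence $F=(F_a)_a$ and $G=(G_a)_a$ are multiples of $w_a^{n/p}$, as claimed. Conversely, all such pairs give equality, by (4).

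### Step 6. The constants and the Euclidean form

For fixed $\xi$, the variable $\tau=|\xi-\eta|^2/4$ has density $\Gamma(n)\Gamma(\frac n2)^{-2}(\tau(1-\tau))^{n/2-1}$ on $(0,1)$. Euler's beta integral gives $E_0(1,1)=B_{n,s}$.

Let $S(x)=(2x,\,1-|x|^2)/(1+|x|^2)$ be the inverse stereographic projection, and put $w(x)=2/(1+|x|^2)$. Then
$$|S(x)-S(y)|^2=w(x)w(y)|x-y|^2,\qquad d\xi=\frac{w^n\,dx}{|S^n|},\qquad |S^n|=\frac{2^n\pi^{n/2}\Gamma(\frac n2)}{\Gamma(n)}.$$
The substitution $f=w^{n/p}(F\circ S)$, $g=w^{n/p}(G\circ S)$ turns (1) into (2), with constant $|S^n|^{-s/n}B_{n,s}=A_{n,s}$.

For $|a|<1$, the expression $(1+|x|^2)|S(x)-a|^2$ is a strictly positive quadratic polynomial whose leading part is a positive multiple of $|x|^2$. It is therefore a multiple of some $t^2+|x-x_0|^2$ with $t>0$. So every case of equality in (2) has the stated form. Conversely, $a=0$ gives $t=1$ and $x_0=0$, and translations and dilations give all other $t$ and $x_0$. This completes the proof of Theorem A. ∎

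## 3. Beckner's multilinear trace inequalities

Let $f$ be a Schwartz function on $(\mathbb R^d)^m$, with Fourier transform $\hat f(\zeta)=\int e^{2\pi ix\cdot\zeta}f(x)\,dx$. For $0<\alpha_k<d/2$ put
$$\omega(\zeta)=\prod_{k=1}^m|\zeta_k|^{2\alpha_k},\qquad \|\Lambda_\alpha f\|_2^2=\int|\hat f|^2\omega,\qquad
\gamma=\prod_{k=1}^m\pi^{2\alpha_k-d/2}\,\frac{\Gamma(\frac d2-\alpha_k)}{\Gamma(\alpha_k)}.$$
The restriction $\alpha_k<d/2$ is implicit in [2], whose constants contain the same gamma factors.

We consider two kinds of submanifold $\Sigma\subset\mathbb R^d$ of dimension $n\ge1$:

- the unit sphere with normalized measure, where $n=d-1$ and we set $C=B_{n,s}$;
- an affine $n$-plane with Lebesgue measure, where we set $C=A_{n,s}$.

In both cases $s=2\sum\alpha_k-md$.

**Corollary B** ([2, Theorems 3, 4, 5 and 8]). *If $s=-2n/q$ with $2<q<\infty$, then*
$$\Big(\int_\Sigma|f(\xi,\dots,\xi)|^q\,d\xi\Big)^{2/q}\le\gamma\,C\,\|\Lambda_\alpha f\|_2^2,$$
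*and the constant is sharp.*

*Proof.* We argue by duality, as in [2]. Note that $1/p+1/q=1$. For bounded, compactly supported $g$ on $\Sigma$, put
$$\tilde g(\zeta)=\int_\Sigma g(\xi)\,e^{-2\pi i\xi\cdot(\zeta_1+\dots+\zeta_m)}\,d\xi.$$
Fourier inversion gives $\int_\Sigma f(\xi,\dots,\xi)g(\xi)\,d\xi=\int\hat f\,\tilde g$. By Cauchy–Schwarz and the density of Schwartz functions in $L^2(\omega)$,
$$\sup_{\|\Lambda_\alpha f\|_2=1}\Big|\int_\Sigma f(\xi,\dots,\xi)\,g(\xi)\,d\xi\Big|^2=\int\frac{|\tilde g|^2}{\omega}=\gamma\iint g(\xi)\,\overline{g(\eta)}\,|\xi-\eta|^s\,d\xi\,d\eta.$$
For the last equality, insert
$$|\zeta_k|^{-2\alpha_k}=\frac{\pi^{\alpha_k}}{\Gamma(\alpha_k)}\int_0^\infty t_k^{\alpha_k-1}e^{-\pi t_k|\zeta_k|^2}\,dt_k,$$
and integrate first in $\zeta$ and then in the $t_k$. Fubini's theorem applies because $s>-n$.

Now take the supremum over $\|g\|_p=1$. The left side becomes the best constant in the corollary. The right side becomes $\gamma C$, by Theorem A applied to $|g|$ and by its equality cases, truncated when $\Sigma$ is a plane. ∎

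## Appendix. The mixed-difference inequalities

Theorems 1 and 2 of [2] are independent of Theorem A. Beckner obtains them by iterating one-variable inequalities that he quotes. We keep his iteration and include proofs of those inputs. No novelty is claimed here: the one-variable proof of (a) is the usual dilation argument, and that of (b) is an averaging argument that I recall as due to Brezis.

In this appendix $0<\alpha_k<1$, and $p$ is any exponent with $1\le p<\min_k d/\alpha_k$. For Schwartz $f$ on $(\mathbb R^d)^m$, let $\Delta f(x,y)$ be the result of applying $h\mapsto h(x_k)-h(y_k)$ in each of the $m$ variables. Put
$$I(f)=\iint|\Delta f|^p\prod_k|x_k-y_k|^{-d-p\alpha_k}\,dx\,dy,\qquad
D_\beta=\int_{\mathbb R^d}\frac{\big|1-|z|^{-\kappa}\big|^p}{|z-e|^{d+p\beta}}\,dz,$$
where $\kappa=d/p-\beta$ and $|e|=1$. The integral $D_\beta$ is finite for $0<\beta<\min(1,d/p)$.

**Proposition C.** *The following inequalities hold, with sharp constants.*

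*(a)* $\displaystyle I(f)\ge\prod_kD_{\alpha_k}\int|f|^p\prod_k|x_k|^{-p\alpha_k}\,dx$.

*(b) If all $\alpha_k=\beta$ and $q=pd/(d-p\beta)$, then $I(f)\ge c^m\|f\|_q^p$. Here $c$ is the best constant for $m=1$, and $c>0$.*

*Proof of (a) for $m=1$.* Write $\beta=\alpha_1$ and use unnormalized surface measure on $S^{d-1}$. Put $N=\int|f|^p|x|^{-p\beta}dx$ and $\psi(t)=\int|\xi-t\eta|^{-d-p\beta}d\eta$. Substituting $x=r\xi$ and $y=tr\eta$ gives
$$I(f)=\int_0^\infty t^{d-1}\,\|f(r\xi)-f(tr\eta)\|_{L^p(\nu_t)}^p\,dt,\qquad d\nu_t=\frac{r^{d-1-p\beta}\,dr\,d\xi\,d\eta}{|\xi-t\eta|^{d+p\beta}}.$$
For $t\ne1$, the two terms have norms $(\psi(t)N)^{1/p}$ and $t^{-\kappa}(\psi(t)N)^{1/p}$. The triangle inequality yields
$$I(f)\ge N\int_0^\infty t^{d-1}\psi(t)\,|1-t^{-\kappa}|^p\,dt=D_\beta N.$$

For sharpness take $f=|x|^{-\kappa}\chi(R^{-1}\log|x|)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\|\chi\|_p=1$. Then
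$$\frac{I(f)}N=\int_0^\infty t^{d-1}\psi(t)\,\big\|\chi-t^{-\kappa}\chi(\cdot+R^{-1}\log t)\big\|_p^p\,dt.$$
The norm is $O(|1-t^{-\kappa}|)$ uniformly in $R\ge1$, and it tends to $|1-t^{-\kappa}|$ as $R\to\infty$. By dominated convergence, $I(f)/N\to D_\beta$.

*Proof that $c>0$.* Let $m=1$ and $\|f\|_q=1$, and put $T(x)^p=\int|f(x)-f(y)|^p|x-y|^{-d-p\beta}dy>0$. Average $|f(x)|\le|f(x)-f(y)|+|f(y)|$ over $|y-x|<r$. Hölder's inequality gives
$$|f(x)|\le C_1\big(r^\beta T(x)+r^{-d/q}\big).$$
The choice $r=T(x)^{-p/d}$ gives $|f|^q\le C_2T^p$, with constants depending only on $d,p,\beta$. Integrating, we get $1\le C_2I(f)$.

*General $m$.* Let $\Delta'$ and $\nu$ be the mixed difference and the weighted measure in the variables $2,\dots,m$. Apply the case $m=1$ in the first variable, then Minkowski's integral inequality (note $q\ge p$), then induction on $m$:
$$I(f)\ge c\int\Big(\int|\Delta'f|^q\,dx_1\Big)^{p/q}d\nu\ge c\,\Big(\int\Big(\int|\Delta'f|^p\,d\nu\Big)^{q/p}dx_1\Big)^{p/q}\ge c^m\|f\|_q^p.$$
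This proves (b). The same argument proves (a), with Fubini's theorem in place of Minkowski's inequality. For product functions both sides of (a) and (b) factor, so the constants are sharp. ∎
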